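\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Auta{\operatorname{Aut}_{\mathrm{alg}}}
\newcommand\Autaone{\operatorname{Aut}_{\mathrm{alg},1}}
\newcommand\Autone{\operatorname{Aut}_{1}}
\newcommand\Autsp{\operatorname{Aut}_{\mathrm{sp}}}
\newcommand\Autasp{\operatorname{Aut}_{\mathrm{alg,sp}}}
\newcommand\Id{\mathrm{id}}
\newcommand\wt{\widetilde}
\newcommand\dist{\operatorname{dist}}
\newcommand\supp{\operatorname{supp}}

\numberwithin{equation}{section}

\begin{document}
\title[The Oka principle for automorphism groups]{A short proof of the Oka principle \\ for automorphism groups \\ of complex affine space}
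\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forstneri\v c and L\'arusson established a parametric Oka principle for six groups of holomorphic and algebraic automorphisms of $\C^n$. We give a short proof that treats the six groups together and does not use the Anders\'en-Lempert lemma or its volume-preserving and symplectic analogues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

\noindent
For $n>1$, the holomorphic automorphisms of $\C^n$ form an infinite-dimensional group $\Aut\C^n$. The usual way to approximate in this group is the theory of Anders\'en and Lempert \cite{A,AL}, which decomposes polynomial vector fields into complete ones. Forstneri\v c and L\'arusson \cite{FL} used this theory to show that maps from Stein spaces into $\Aut\C^n$, and into five of its subgroups, obey an Oka principle. We show that no such decomposition is needed.

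The groups in question, all with the compact-open topology, are
\begin{equation}\label{eq:groups}
\begin{gathered}
\Aut\C^n, \qquad \Autone\C^n, \qquad \Autsp\C^n, \\
\Auta\C^n, \qquad \Autaone\C^n, \qquad \Autasp\C^n.
\end{gathered}
\end{equation}
The subscript $1$ indicates Jacobian determinant $1$, the subscript sp indicates that $n$ is even and the standard holomorphic symplectic form is preserved, and the subscript alg indicates polynomial maps. Let $\cG$ be one of these groups. A map $f$ from a reduced complex space into $\cG$ is called holomorphic if $f(x)(z)$ is holomorphic in $(x,z)$.

Throughout the paper, $X$ is a reduced Stein space, $K\subset X$ is compact and $\cO(X)$-convex, $D\subset X$ is closed and discrete, and $P_0\subset P$ are compact subsets of $\R^m$. We put
\[ Z=(P_0\times X)\cup(P\times D). \]
A continuous map $f$ on $P\times X$ is {\em $X$-holomorphic} if $f(p,\cdot)$ is holomorphic for all $p\in P$. It is {\em admissible} if $f(p,\cdot)$ is holomorphic on $X$ for $p\in P_0$, and holomorphic on a fixed neighbourhood of $K$ for all $p\in P$. The {\em parametric Oka property with approximation and interpolation on $D$} asks that every admissible $f:P\times X\to\cG$ be the initial map $f_0$ of a homotopy of admissible maps $f_t$, $t\in[0,1]$, such that
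\begin{itemize}
\item $f_t=f$ on $Z$ for all $t$,
\item the maps $f_t$ are holomorphic in $x$ on a common neighbourhood of $K$, and are as close to $f$ as desired on $P\times K$, uniformly in $t$, and
\item $f_1$ is $X$-holomorphic.
\end{itemize}
Closeness means that $|f_t(p,x)(z)-f(p,x)(z)|<\epsilon$ for $z\in B$, where $\epsilon>0$ and the compact set $B\subset\C^n$ are given in advance.

The following is the main theorem of \cite{FL}.

\begin{theorem}\label{th:OP}
Let $n>1$. The parametric Oka property with approximation and interpolation on $D$ holds in each of the following cases.
\begin{enumerate}
\item[\rm (a)] $\cG$ is $\Aut\C^n$, $\Autone\C^n$, or $\Autsp\C^n$.
\item[\rm (b)] $\cG$ is $\Auta\C^n$, $\Autaone\C^n$, or $\Autasp\C^n$, and $D$ is finite.
\item[\rm (c)] $\cG=\Auta\C^2$, and the values of $f$ have bounded degree.
\end{enumerate}
\end{theorem}

In case (c), the homotopy that we construct also has bounded degree.

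Our proof rests on one observation. An automorphism $g$ that is tangent to the identity at the origin lies on the entire curve $g^{[t]}(z)=t^{-1}g(tz)$, $t\in\C$, which passes through the identity at $t=0$. The time-dependent vector field that generates this curve need not be complete for fixed $t$. However, it is by its very definition the velocity at $s=0$ of the entire curve $s\mapsto g^{[t+s]}\circ(g^{[t]})^{-1}$ in the group. Euler's method needs such curves, not one-parameter subgroups. So the map to be approximated supplies its own building blocks, and they automatically lie in the right group. This replaces the three decomposition lemmas \cite{A,AL,F1996} used in \cite{FL}, as well as the distinction between the six groups and the separate treatment of the basic and parametric cases.

Several ingredients come from \cite{FL}: the splitting off of the affine part, the use of rescaling, and the idea of interpolating by products of rescaled automorphisms. Euler's method is standard in this subject \cite{AL,FR}. Like \cite{FL}, we take Grauert's Oka principle for Lie groups as known.

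Case (c) needs a comment. The interpolation theorem in \cite{FL} is proved for values that do not depend on $p$, and the details of the parametric version are omitted. (An equivariant version with jets, for maps from Riemann surfaces and also without parameters, is in \cite{KKP}.) The argument in \cite{FL} partitions $D$ by the polydegree of the prescribed values and uses the Oka property of the polydegree strata. We replace it by a few lines based on Jung's theorem (Lemma \ref{lem:chart}). When the values depend on $p$, their polydegree can jump, and a further argument is required. We supply one in the rest of Section \ref{sec:plane}. It uses resolution of indeterminacy and basic semialgebraic geometry, following a pattern of Corti\~nas and Thom \cite{CT} in the $K$-theory of rings of continuous functions. Cases (a) and (b) are independent of that section.

\section{Preliminaries}
\label{sec:prelim}

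\noindent
We use Grauert's Oka principle \cite{Gra} in the following form; see \cite[Theorem 1.1]{F2009} or \cite[Theorem 5.4.4]{Fbook}.

\begin{theorem}\label{th:Grauert}
Every complex Lie group, and in particular $\C^r$, has the parametric Oka property with approximation and interpolation on $D$.
\end{theorem}

We write composition as juxtaposition. Recall that $\Aut\C^n$ is a topological group, and that products and inverses of holomorphic maps into it are holomorphic. If $\rho$ is a complete metric for locally uniform convergence of entire maps, then $\rho(g,h)+\rho(g^{-1},h^{-1})$ is a complete metric on each of the three groups in the first row of (\ref{eq:groups}). For continuous maps from a compact space $Q$ into $\Aut\C^n$, uniform convergence in this metric is the same as uniform convergence on $Q\times B$ for every compact $B\subset\C^n$, and it is preserved by continuous operations.

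As in \cite{FL}, the {\em Schwarz subgroup} of $\cG$ is
\[ \cS=\{g\in\cG: g(0)=0,\ D_0g=\Id\}. \]
Every $g\in\cG$ factors as $g=Ah$, where $A(z)=g(0)+(D_0g)z$ is an affine element of $\cG$ and $h\in\cS$. We call $h$ the {\em Schwarz part} of $g$.

For $g\in\cS$ and $t\in\C$, define
\[ g^{[t]}(z)=\int_0^1 (D_{stz}g)z\,ds, \]
which equals $t^{-1}g(tz)$ if $t\neq0$. In other words, the Taylor terms of degree $j$ are multiplied by $t^{j-1}$. Since $D_z(g^{[t]})=D_{tz}g$, we have $g^{[t]}\in\cS$ for each of the six groups. The integral shows that $g^{[t]}$ is continuous in $(g,t)$, and holomorphic when $g$ and $t$ vary holomorphically. Clearly,
\[ g^{[0]}=\Id,\qquad g^{[1]}=g,\qquad \Id^{[t]}=\Id,\qquad (g^{[s]})^{[t]}=g^{[st]}. \]
We join two elements $g,h\in\cS$ by the path $[g,h]_t=(hg^{-1})^{[t]}g$. It satisfies
\begin{equation}\label{eq:path}
[g,h]_0=g,\qquad [g,h]_1=h,\qquad [g,g]_t=g.
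\end{equation}

\section{The parametric Oka property with approximation}
\label{sec:approx}

\noindent
In this section, $\cG$ is any of the six groups and $D$ is arbitrary.

\begin{theorem}\label{th:approx}
Let $h:P\times X\to\cS$ be admissible, with $h=\Id$ on $Z$. Then $h$ is the uniform limit on $P\times K$ of $X$-holomorphic maps $H:P\times X\to\cS$ with $H=\Id$ on $Z$.
\end{theorem}

\begin{proof}
For $t\in[0,1]$ and $y\in P\times X$, consider the entire curve
\[ \gamma_{t,y}:\C\to\cS,\qquad \gamma_{t,y}(s)=h(y)^{[t+s]}\big(h(y)^{[t]}\big)^{-1}. \]
It passes through $\Id$ at $s=0$, with velocity
\[ v_{t,y}=\frac{\partial}{\partial s}\Big|_{s=0}\gamma_{t,y}(s)\in\cO(\C^n,\C^n). \]
The map $(t,y)\mapsto v_{t,y}$ is admissible for the parameter pair $[0,1]\times P_0\subset[0,1]\times P$, and it vanishes on $[0,1]\times Z$.

Fix a compact set $B\subset\C^n$ and $\epsilon\in(0,1)$, and write $Q=[0,1]\times P\times K$. Choose a closed ball $B'$ containing all points within distance $1$ of the compact set
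\[ \{h(y)^{[t]}(z):(t,y)\in Q,\ z\in B\}. \]
Let $L$ be a common Lipschitz constant on $B'$ for the maps $v_{t,y}$, $(t,y)\in Q$, and let $\delta=\epsilon e^{-L}/2$.

First we reduce to finitely many curves. Give $\cO(\C^n,\C^n)$ the $L^2$ inner product of a ball containing $B'$ in its interior. The resulting norm dominates a multiple of the supremum norm on $B'$. The set $\{v_{t,y}:(t,y)\in Q\}$ is compact, so it lies as close as we wish to the span of finitely many linearly independent elements $v_1,\ldots,v_r$ of itself. Let $\gamma_1,\ldots,\gamma_r$ be the corresponding curves. Write the orthogonal projection of $v_{t,y}$ onto the span as $\sum a_i(t,y)v_i$. The $a_i$ are fixed linear combinations of the inner products $\langle v_{t,y},v_j\rangle$, so they are admissible and vanish on $[0,1]\times Z$. Theorem \ref{th:Grauert}, applied to $(a_1,\ldots,a_r)$, now yields an $X$-holomorphic map $c:[0,1]\times P\times X\to\C^r$ that vanishes on $[0,1]\times Z$ and satisfies
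\begin{equation}\label{eq:delta}
\Big|\sum_{i=1}^r c_i(t,y)v_i-v_{t,y}\Big|<\delta\quad\text{on $B'$, for all $(t,y)\in Q$.}
\end{equation}

Next we apply Euler's method. For $w\in\C^r$, let $\Gamma(w)=\gamma_1(w_1)\cdots\gamma_r(w_r)\in\cS$. Then $\Gamma(0)=\Id$, and $\Gamma(w)(z)=z+\sum w_iv_i(z)+O(|w|^2)$ uniformly for $z\in B'$. For a large integer $N$, set $t_j=j/N$ and
\[ H(y)=\Gamma\big(c(t_{N-1},y)/N\big)\cdots\Gamma\big(c(t_1,y)/N\big)\,\Gamma\big(c(t_0,y)/N\big). \]
This map is $X$-holomorphic and equals $\Id$ on $Z$.

Take $y\in P\times K$ and $z\in B$. Let $z_j=h(y)^{[t_j]}(z)$, and let $\zeta_j$ be the image of $z$ under the $j$ rightmost factors of $H(y)$. Then $z_0=\zeta_0=z$ and $z_{j+1}=\gamma_{t_j,y}(1/N)(z_j)$. As long as $\zeta_j\in B'$, we have
\begin{align*}
z_{j+1}&=z_j+N^{-1}v_{t_j,y}(z_j)+O(N^{-2}),\\
\zeta_{j+1}&=\zeta_j+N^{-1}\textstyle\sum_i c_i(t_j,y)v_i(\zeta_j)+O(N^{-2}).
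\end{align*}
By compactness and the Cauchy estimates, the error terms are uniform in $j$, $y$, and $z$. So for large $N$, (\ref{eq:delta}) gives
\[ |\zeta_{j+1}-z_{j+1}|\le(1+L/N)\,|\zeta_j-z_j|+2\delta/N. \]
By induction on $j\le N$,
\[ |\zeta_j-z_j|\le 2\delta\,t_j(1+L/N)^j\le\epsilon<1, \]
and in particular $\zeta_j$ stays in $B'$. For $j=N$, this says that $|H(y)(z)-h(y)(z)|\le\epsilon$.
\end{proof}

\section{Interpolation by families of automorphisms}
\label{sec:interpolation}

\noindent
We now extend maps from each of the two parts of $Z$, beginning with $P\times D$.

\begin{theorem}\label{th:interpol}
In each of the three cases of Theorem \ref{th:OP}, every continuous map $f:P\times D\to\cS$ extends to an $X$-holomorphic map $P\times X\to\cS$. In case {\rm (c)}, where $f$ has bounded degree, so does the extension.
\end{theorem}

\begin{proof}[Proof in cases {\rm (a)} and {\rm (b)}]
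Enumerate $D$ as $x_1,x_2,\ldots$, and choose $a_k\in\cO(X)$ equal to $1$ at $x_k$ and $0$ on the rest of $D$. Let $G_0=\Id$ and
\[ G_k(p,x)=f(p,x_k)^{[a_k(x)]}\,G_{k-1}(p,x). \]
Then $G_k$ is $X$-holomorphic, and $G_k(p,x_j)=f(p,x_j)$ for $j\le k$. This settles the case of finite $D$.

If $D$ is infinite, exhaust $X$ by $\cO(X)$-convex compact sets $\varnothing=L_0\subset L_1\subset\cdots$, each in the interior of the next. Let $j(k)$ be the largest $j$ with $x_k\notin L_j$. Then $j(k)\to\infty$. Choose $b_k\in\cO(X)$ with $b_k(x_k)=1$ and $|b_k|<1$ on $L_{j(k)}$. At step $k$, replace $a_k$ by $a_kb_k^N$, with $N$ so large that $G_k$ is within $2^{-k}$ of $G_{k-1}$ on $P\times L_{j(k)}$ in the complete metric. In case (a), the maps $G_k$ then converge locally uniformly to the desired extension.
\end{proof}

Case (c) is proved in Section \ref{sec:plane}. To extend from $P_0\times X$, we use Whitney's construction, with the paths (\ref{eq:path}) in place of convex combinations. This device is familiar from the theory of equiconnected spaces \cite{Du}.

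\begin{lemma}\label{lem:Whitney}
For each of the six groups, every $X$-holomorphic map $f:P_0\times X\to\cS$ with $f=\Id$ on $P_0\times D$ extends to an $X$-holomorphic map $G:P\times X\to\cS$ with $G=\Id$ on $P\times D$.
\end{lemma}

\begin{proof}
We may assume that $P_0\neq\varnothing$. The Whitney decomposition of $\R^m\setminus P_0$ \cite[Chapter VI, \S1]{St} provides continuous functions $\chi_j:\R^m\setminus P_0\to[0,1]$ with locally finite supports, points $p_j\in P_0$, and an integer $M$, with the following properties. At each point $p$, at most $M$ of the numbers $\chi_j(p)$ are nonzero, and at least one of them is $1$. If $\chi_j(p)\neq0$, then $|p-p_j|\le M\dist(p,P_0)$.

For $p\in P\setminus P_0$, let $G_0=\Id$ and
\[ G_j(p,x)=\big[G_{j-1}(p,x),\,f(p_j,x)\big]_{\chi_j(p)}. \]
Steps with $\chi_j(p)=0$ change nothing, so locally in $p$ the sequence is eventually constant. Its limit $G$ is $X$-holomorphic, and equals $\Id$ for $x\in D$. Set $G=f$ on $P_0\times X$.

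It remains to check continuity at a point $(p_0,x_0)\in P_0\times X$. For $p\notin P_0$, the value $G(p,x)$ is obtained from $\Id$ by $M$ steps $g\mapsto[g,g_i]_{t_i}$. Here each $g_i$ is $f(p_j,x)$ for some $j$ with $\chi_j(p)\neq0$, and $\max t_i=1$. (We pad with steps having $t_i=0$ if necessary.) The outcome is a continuous function of the $g_i$ and $t_i$. By (\ref{eq:path}), it equals $f(p_0,x_0)$ if all the $g_i$ do. As $(p,x)\to(p_0,x_0)$, every $g_i$ tends to $f(p_0,x_0)$, while $(t_i)$ stays in the compact set where $\max t_i=1$. Hence $G(p,x)\to f(p_0,x_0)$.
\end{proof}

\section{The Oka property with approximation and interpolation}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:OP}]
The affine and Schwarz parts of an admissible map are admissible, and it suffices to deform them separately. The affine elements of $\cG$ form a complex Lie group, to which Theorem \ref{th:Grauert} applies. So we may assume that $f$ takes values in $\cS$.

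By Theorem \ref{th:interpol}, there is an $X$-holomorphic map $G':P\times X\to\cS$ that agrees with $f$ on $P\times D$. By Lemma \ref{lem:Whitney}, there is an $X$-holomorphic map $G'':P\times X\to\cS$ that agrees with $f(G')^{-1}$ on $P_0\times X$ and with $\Id$ on $P\times D$. Then $G=G''G'$ agrees with $f$ on $Z$. Apply Theorem \ref{th:approx} to $h=fG^{-1}$ to obtain $H$, and set
\[ f_t=[h,H]_t\,G,\qquad t\in[0,1]. \]
These maps are admissible, and holomorphic in $x$ on the same neighbourhood of $K$ as $f$. By (\ref{eq:path}), $f_0=f$, the map $f_1=HG$ is $X$-holomorphic, and $f_t=f$ on $Z$. As $H\to h$ on $P\times K$, we have $f_t\to[h,h]_t\,G=f$ uniformly on $[0,1]\times P\times K$.

In case (c), $G'$ has bounded degree. The values of $G''$, $H$, and $f_t$ are obtained from values of $f$ and $G'$ by a bounded number of products, inversions, and rescalings. These operations preserve boundedness of the degree (for inversion, see the next section), so the homotopy has bounded degree.
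\end{proof}

\section{Algebraic automorphisms of the affine plane}
\label{sec:plane}

\noindent
It remains to prove Theorem \ref{th:interpol} in case (c), so let $\cG=\Auta\C^2$. By Jung's theorem \cite{J}, every $g\in\cG$ is a product of affine maps and maps $(z_1,z_2)\mapsto(z_1+q(z_2),z_2)$ with $q$ a polynomial. The product can be chosen so that $\deg g$ is the product of the degrees of the factors \cite[Section 2]{FM}. Applying this to $g$ and to $g^{-1}$, we see that $\deg g^{-1}=\deg g$.

Let $\cP_d$ be the affine space of polynomial self-maps of $\C^2$ of degree at most $d$ that are tangent to the identity at $0$, and let $\cS_d=\cS\cap\cP_d$. For $g\in\cP_d$, let $\iota(g)\in\cP_d$ be the Taylor polynomial of degree $d$ of the local inverse of $g$. Then $\iota$ is a polynomial map, and $\cS_d$ is defined by the equations $g\,\iota(g)=\iota(g)\,g=\Id$. Thus $\cS_d$ is a closed subvariety of $\cP_d$, and inversion on it is polynomial.

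A {\em polynomial family} is a polynomial map $\Phi:\C^r\to\cP_e$ with values in $\cS_e$, for some $r$ and $e$. We call a map $\phi$ from a metrisable space $Y$ to $\cS$ {\em liftable} if $\phi=\Phi\circ u$ for a polynomial family $\Phi$ and a continuous map $u:Y\to\C^r$. Products and inverses of liftable maps are liftable, and so is $\phi^{[\chi]}$ if $\phi$ is liftable and $\chi:Y\to\C$ is continuous. By Tietze's theorem, a liftable map on a closed subset of $Y$ extends to a liftable map on $Y$.

\begin{theorem}\label{th:lift}
For every $d$, the inclusion $\cS_d\hookrightarrow\cS$ is liftable.
\end{theorem}

Theorem \ref{th:interpol} follows in case (c). Indeed, a continuous map $f:P\times D\to\cS_d$ can be written as $\Phi\circ u$ with $u:P\times D\to\C^r$ continuous. By Tietze's theorem and Theorem \ref{th:Grauert} (with $K$ and $P_0$ empty), $u$ has an $X$-holomorphic extension $\tilde u$ to $P\times X$. Then $\Phi\circ\tilde u$ is the required extension of $f$.

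We prove Theorem \ref{th:lift} by means of three lemmas.

\begin{lemma}\label{lem:chart}
Every morphism $\mu:\Omega\to\cS_e$, where $\Omega=\{q\neq0\}\subset\C^k$ for a nonzero polynomial $q$, is liftable. For every $d$, there is such a morphism whose image contains $\cS_d$.
\end{lemma}

\begin{proof}
Choose $N$ so that $q^N$ clears the denominators of the coefficients of $\mu$. Then $\Phi(w,t)=\mu(w)^{[tq(w)^N]}$ is polynomial in $(w,t)$. Since $\cS_e$ is closed, $\Phi$ is a polynomial family, and $\mu(w)=\Phi(w,q(w)^{-N})$.

Every automorphism of degree at most $d$ has the form $A_0E_1A_1\cdots E_dA_d$, with $A_i$ affine and $E_i(z_1,z_2)=(z_1+q_i(z_2),z_2)$, $\deg q_i\le d$. The coefficients of the factors range over a set $\Omega$ of the stated kind. Let $\mu$ be the Schwarz part of the product.
\end{proof}

So $\cS_d$ lies in the image of a polynomial family. If the values of $f$ do not depend on $p$, this is all that is needed, since $u$ can be chosen point by point on $D$. The next two lemmas serve to make $u$ continuous. The first is modelled on Quillen's patching argument \cite{Q}.

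\begin{lemma}\label{lem:local}
A map $\phi$ from a compact metrisable space $Y$ to $\cS$ that is liftable on a neighbourhood of each point is liftable.
\end{lemma}

\begin{proof}
Choose a partition of unity $\chi_1,\ldots,\chi_l$ and liftable maps $\phi_i:Y\to\cS$ with $\phi_i=\phi$ on $\supp\chi_i$. Let $s_0=0$ and $s_i=\chi_1+\cdots+\chi_i$. Then
\[ \phi^{[s_i]}\big(\phi^{[s_{i-1}]}\big)^{-1}=\phi_i^{[s_i]}\big(\phi_i^{[s_{i-1}]}\big)^{-1} \]
on all of $Y$, because both sides equal $\Id$ where $\chi_i=0$. The right-hand sides are liftable, and the product of the left-hand sides for $i=l,\ldots,1$ is $\phi$.
\end{proof}

We need two standard facts about a continuous semialgebraic surjection $\pi:\wt Y\to Y$ of nonempty compact semialgebraic sets \cite[Chapters 3, 4, 6, 8]{vdD}. First, $\pi$ has a section that is continuous outside a closed semialgebraic set $Y_0\subset Y$ with $\dim Y_0<\dim Y$. (Take a semialgebraic section, partition $Y$ into finitely many cells on which it is continuous, and let $Y_0$ be the closure of the union of their frontiers.) Second, by triangulation, every closed semialgebraic subset of $\wt Y$ is a retract of a neighbourhood.

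\begin{lemma}\label{lem:descent}
Let $\pi:\wt Y\to Y$ be as above, and let $\phi:Y\to\cS$ be a map. If $\phi\circ\pi$ is liftable, then so is $\phi$.
\end{lemma}

\begin{proof}
We use induction on $\dim Y$. Take a section $\sigma$ and a set $Y_0$ as above, and write $\phi\circ\pi=\Phi\circ u$. If $Y_0=\varnothing$, in particular if $\dim Y=0$, then $\phi=\Phi\circ u\circ\sigma$ is liftable. Otherwise, $\phi|Y_0$ is liftable by induction. Multiplying $\phi$ by the inverse of a liftable extension of $\phi|Y_0$, and changing $\Phi$ and $u$ accordingly, we may assume that $\phi=\Id$ on $Y_0$. Since $\phi=\Phi\circ u\circ\sigma$ is liftable on $Y\setminus Y_0$, it suffices by Lemma \ref{lem:local} to show that $\phi$ is liftable near $Y_0$.

Let $\tau$ be a retraction of an open neighbourhood $O$ of $\pi^{-1}(Y_0)$ onto $\pi^{-1}(Y_0)$. On the neighbourhood $W=Y\setminus\pi(\wt Y\setminus O)$ of $Y_0$, define
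\[ a=u\circ\tau\circ\sigma,\qquad b=u\circ\sigma-a. \]
The map $a$ is bounded, and continuous off $Y_0$. The map $b$ vanishes on $Y_0$ and is continuous on all of $W$: as $y$ tends to a point of $Y_0$, $\sigma(y)$ accumulates only on $\pi^{-1}(Y_0)$, where $u-u\circ\tau=0$. Since $\Phi(a)=\Id$, we have $\phi=\Psi(a,b)$ on $W$, where $\Psi$ is the polynomial family
\[ \Psi(\alpha,\beta)=\Phi(\alpha+\beta)\,\Phi(\alpha)^{-1}. \]

We now absorb the discontinuity of $a$ into the vanishing of $b$. Let $N$ exceed the degree of $\Psi$ in $\alpha$. Since $\Psi(\alpha,0)=\Id$, every monomial of $\Psi-\Id$ involves $\beta$. Hence
\[ \Theta(\alpha,\beta,s)=\Psi(\alpha/s,\,s^N\beta) \]
extends to a polynomial family that equals $\Id$ when $s=0$. On $W$, put
\[ s=|b|^{1/(N+1)},\qquad \alpha=sa,\qquad \beta=b/s^N, \]
with $\beta=0$ where $b=0$. These maps are continuous, because $a$ is bounded, $s=0$ on $Y_0$, and $|\beta|=s$. Finally, $\phi=\Theta(\alpha,\beta,s)$ on $W$, both sides being $\Id$ where $b=0$.
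\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lift}]
Let $\mu:\Omega\to\cS_e$, $\Omega\subset\C^k$, be given by Lemma \ref{lem:chart}, with $\cS_d\subset\mu(\Omega)$. View $\mu$ as a rational map from $\P^k$ to the projective closure $\overline\cP_e$ of $\cP_e$. By Hironaka's elimination of indeterminacy \cite{H}, it becomes a morphism $\pi:R\to\overline\cP_e$, where $R$ is obtained from $\P^k$ by finitely many blow-ups with smooth centres. The image of $\pi$ is the closure of $\mu(\Omega)$, so
\[ \cS_d\subset\pi(R)\cap\cP_e\subset\cS_e. \]
The property that every point has a Zariski neighbourhood isomorphic to an open subset of $\C^k$ is preserved by blow-ups with smooth centres (\cite[p.~885]{Gro}, \cite[Proposition 2.6]{BB}). Hence $\pi^{-1}(\cP_e)$ is covered by Zariski open sets isomorphic to sets of the form $\{q\neq0\}\subset\C^k$. By Lemma \ref{lem:chart}, $\pi$ is liftable on each of them.

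For $g\in\cS_d$, let $\|g\|$ be the largest modulus of a coefficient of $g-\Id$. The set $Y=\{g\in\cS_d:\|g\|\le1\}$ is compact and semialgebraic. So is $\pi^{-1}(Y)$, once $R$ is embedded real-algebraically in a Euclidean space. By Lemma \ref{lem:local}, $\pi$ is liftable on $\pi^{-1}(Y)$. By Lemma \ref{lem:descent}, the inclusion $Y\hookrightarrow\cS$ is liftable.

Finally, let $\lambda(g)=1+\|g\|$. Then $g\mapsto g^{[1/\lambda(g)]}$ maps $\cS_d$ continuously into $Y$, so it is liftable. Rescaling it by $\lambda$ gives the inclusion $\cS_d\hookrightarrow\cS$, which is therefore liftable.
\end{proof}

\end{document}
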